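\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\caB}{{\mathcal B}}
\newcommand{\caC}{{\mathcal C}}
\newcommand{\caD}{{\mathcal D}}
\newcommand{\caE}{{\mathcal E}}
\newcommand{\caJ}{{\mathcal J}}
\newcommand{\caK}{{\mathcal K}}
\newcommand{\caO}{{\mathcal O}}
\newcommand{\caP}{{\mathcal P}}
\newcommand{\caQ}{{\mathcal Q}}
\newcommand{\caW}{{\mathcal W}}
\newcommand{\eins}{{\mathbf 1}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\colim}{\mathrm{colim}}
\newcommand{\pp}{\mathbin{\Box}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\begin{document}

\title{Semi model structures for operads and algebras without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

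\begin{abstract}
We give a short proof of Spitzweck's theorem that operads, and algebras
over suitably cofibrant operads, in a cofibrantly generated symmetric
monoidal model category form $J$-semi model categories. The proof uses no
trees. Attaching a cell to an operad is reduced to attaching a sequence of
cells to an algebra. The statements on left properness, on the monoid axiom
and on modules follow from the same argument, with no additional hypotheses.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Model structures on categories of structured objects are usually
transferred from an underlying category. Monoids and modules were treated in
this way in \cite{ss} and \cite{hov-mon}, and operads and their algebras in
chain complexes in \cite{hin}. Over a general symmetric monoidal model
category the transfer can fail. Spitzweck \cite{sp} showed that it
still yields a $J$-semi model structure, in which one lifting axiom and one
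factorization axiom hold only for maps with suitably cofibrant source.

His main theorem has three parts, which concern operads, algebras over a
cofibrant operad, and algebras over an operad that is cofibrant as a
symmetric sequence (\cite[Theorems 3, 4 and 5]{sp}). They are Theorems
\ref{thm-op}, \ref{thm-cof} and \ref{thm-sigma} below. We prove all of
their assertions, and we deduce the model structure on modules
(\cite[Theorem 6]{sp}). The second half of \cite{sp}, on
$\mathbb S$-modules, is not our subject.

The difficulty lies in controlling pushouts along free maps. In \cite{sp}
there is a separate description of these for each part. The first two are
indexed by trees with two kinds of vertices, and the third by a well-ordered
set of multi-indices. Each description has to be equipped with an operad or
algebra structure by hand, and for the first two the automorphism groups of
the trees have to be analysed. The third part has since received a much
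shorter proof, based on a filtration from \cite{em} (see \cite{har},
\cite{fre} and \cite{wy}). Operads are algebras over a colored operad, so
that proof also gives a semi model structure on operads. But it only
controls maps out of cofibrant operads, whereas the theorem asks for maps
out of all operads with cofibrant underlying sequence. The proofs of this
stronger statement and of the second part that we know of go through trees
(\cite[Section 5]{bm1}, \cite{ps}, \cite{car}). So do the proofs of relative
left properness in \cite{mur1}, \cite{hry} and \cite{bb}.

We avoid describing pushouts of operads in positive arity. If $\caQ$ is
obtained from $\caP$ by attaching a cell $K\to L$ in arity $n$, then a
$\caQ$-algebra is a $\caP$-algebra $Y$ with one further operation
$L\otimes Y^{\otimes n}\to Y$, prescribed on $K$. To put such an operation
freely on a $\caP$-algebra, one adjoins its missing values and repeats.
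Each step attaches a single cell to a $\caP$-algebra, and no group action
occurs in this cell (Proposition \ref{prop-operation}). An operad is the
free algebra over itself on one generator, so the first part of the theorem
follows from the third in a few lines. The second part follows from the same
construction by induction on the cells of the operad.

The argument uses only closure properties of the cofibrations, so we run it
for any class of maps with these properties. A second choice of class gives
the statement on the monoid axiom. A third, in the category of arrows, gives
relative left properness. For this the base category need not be left
proper, although that is assumed in \cite{sp}.

Several ingredients are borrowed. Propositions \ref{prop-constant} and
\ref{prop-cell} are the known short proof of the third part, phrased with
enveloping operads as in \cite{bm2}, and we include them with proofs.
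Proposition \ref{prop-operation} is a variant of Kelly's construction of
free algebras \cite{kel}. It is related to the inductive construction of
free operads in \cite{bjt} and to the cell monads of \cite{ls}. Induction
on the cells of the operad is already used in \cite{sp}, and the idea of
adding $0\to\eins$ to the cofibrations is from \cite{mur2}. What we have not
found elsewhere is the use of Proposition \ref{prop-operation} in place of
the tree filtrations, and the deduction of left properness by a change of
class.

\section{Preliminaries}

Throughout, $\caC$ is a cofibrantly generated symmetric monoidal model
category in the sense of \cite{hov-book}. Its generating cofibrations and
generating trivial cofibrations form sets $I$ and $J$. As in \cite{sp}, the
domains of these maps are small relative to $\caC$. The unit $\eins$ need
not be cofibrant. We write $0$ for an initial object and $f\pp g$ for the
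pushout product, and we abbreviate $X^{\otimes n}$ and $f^{\otimes n}$ to
$X^n$ and $f^n$.

Let $\caE$ be a bicomplete closed symmetric monoidal category. For a finite
group $G$ let $\caE[G]$ be the category of $G$-objects, and let $X[G]$ be
the free $G$-object on $X$. The category
$\caE^\Sigma=\prod_n\caE[\Sigma_n]$ of symmetric sequences is again
bicomplete and closed symmetric monoidal, under Day convolution. We embed
$\caE$ in it in arity $0$. Let $T$ be the sequence consisting of $\eins$ in
arity $1$, so that $X\otimes T^n$ is $X[\Sigma_n]$ in arity $n$. The
categories $\caC[G]$ and $\caC^\Sigma$ carry their projective model
structures, and $\caC^{\Sigma,\bullet}$ is the model category of symmetric
sequences under $T$.

We use the following standard facts (see \cite[Chapter 3]{fre}). The
category $\Op(\caE)$ of operads and the category $\Alg(\caP)$ of algebras
over an operad $\caP$ are bicomplete. Limits, filtered colimits and
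reflexive coequalizers in them are formed on underlying objects. The initial
operad is $T$, the initial $\caP$-algebra is $\caP(0)$, and the free
$\caP$-algebra on $X$ is
$$F_\caP(X)=\coprod_{n\ge0}\caP(n)\otimes_{\Sigma_n}X^n .$$
An operad in $\caE$ is also an operad in $\caE^\Sigma$, and its underlying
sequence is the free algebra $F_\caP(T)$ there.

To \emph{attach a cell} $f\colon K\to L$ to a $\caP$-algebra means to form a
pushout along $F_\caP(f)$. To attach it to an operad $\caP$ \emph{in arity
$n$}, by means of a map $a\colon K\to\caP(n)$, means to form the pushout
$\caP[f]$ along the free operad map on $f\otimes T^n$. A \emph{relative
$S$-cell complex} is a transfinite composite of attachments of cells from a
class $S$. If it starts at the initial object, its target is an
\emph{$S$-cell algebra} or \emph{$S$-cell operad}.

An algebra structure on $Y$ is an operad map into the endomorphism operad
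$\End(Y)$, and an algebra morphism is an algebra in the category of arrows.
Hence an algebra over a colimit of operads is an object with compatible
structures over its terms, and likewise for morphisms. In particular the
following holds, both for algebras in $\caE$ and for algebras in
$\caE^\Sigma$.
\begin{itemize}
\item[$(*)$] A $\caP[f]$-algebra is a $\caP$-algebra $Y$ with a map
$\mu_Y\colon L\otimes Y^n\to Y$ whose restriction along $f$ is the map
$a_Y\colon K\otimes Y^n\to Y$ induced by $a$. Morphisms are the
$\caP$-algebra maps that commute with $\mu$.
\end{itemize}

\medskip

We recall the notion of \cite[Definition 1]{sp}.

\begin{defi}\label{def-semi}
Let $U\colon\caD\to\caB$ be a right adjoint into a model category, and call
$X$ \emph{$U$-cofibrant} if $UX$ is cofibrant. Given subcategories of weak
equivalences, fibrations and cofibrations, $\caD$ is a \emph{$J$-semi model
category over $\caB$} if the following hold.
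\begin{enumerate}
\item $U$ preserves fibrations and trivial fibrations.
\item $\caD$ is bicomplete and satisfies the retract and two out of three
axioms.
\item Cofibrations lift against trivial fibrations. Trivial cofibrations
with $U$-cofibrant source lift against fibrations.
\item All maps factor functorially as a cofibration followed by a trivial
fibration. Maps with $U$-cofibrant source factor functorially as a trivial
cofibration followed by a fibration.
\item The initial object is $U$-cofibrant, and $U$ takes cofibrations with
$U$-cofibrant source to cofibrations.
\item Pullbacks preserve fibrations and trivial fibrations.
\end{enumerate}
It is \emph{left proper relative to $\caB$} if pushouts along cofibrations
preserve weak equivalences between $U$-cofibrant objects. A \emph{$J$-semi
model category} is defined by (2), (3), (4) and (6), with ``cofibrant'' in
place of ``$U$-cofibrant''. Right properness and cofibrant generation have
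their usual meaning.
\end{defi}

Let $\caD$ be $\Op(\caC)$ or a category of algebras in $\caC$. Let $FI$ and
$FJ$ be the sets of free maps on $I$ and $J$, taken in all arities in the
case of operads. We define weak equivalences and fibrations on underlying
objects, and cofibrations by lifting against trivial fibrations. Call an
object \emph{good} if every relative $J$-cell complex starting at it is a
weak equivalence.

\begin{lem}\label{lem-transfer}
Axioms (1), (2) and (6) hold in $\caD$, and (3) and (4) hold with ``good''
in place of ``$U$-cofibrant''. The sets $FI$ and $FJ$ have small domains and
detect the trivial fibrations and the fibrations. Every cofibration is a
retract of a relative $I$-cell complex with the same source. If $\caC$ is
right proper, then $\caD$ is.
\end{lem}

\begin{proof}
Smallness and detection follow by adjunction. The small object argument
gives both factorizations, and the retract argument gives the description of
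the cofibrations. Relative $J$-cell complexes lift against fibrations, so
those with good source are trivial cofibrations. Factor a trivial
cofibration with good source as such a complex followed by a fibration. This
fibration is trivial, so the given map is a retract of the complex and
lifts against fibrations. Everything else is inherited from $\caC$.
\end{proof}

A class of maps is \emph{saturated} if it contains the isomorphisms and is
closed under pushouts, transfinite composites and retracts. It is then
closed under coproducts. We write $\langle S\rangle$ for the smallest
saturated class containing $S$.

\begin{lem}\label{lem-sat}
\begin{enumerate}
\item Every map in $\langle S\rangle$ is a retract, under its source, of a
transfinite composite of pushouts of maps in $S$.
\item Form $\pp$ with respect to a bifunctor $\otimes$ that preserves
colimits in each variable. If $\caJ$ is saturated and $g$ is a map, then
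$\{f\mid f\pp g\in\caJ\}$ is saturated.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A retract of a map $g$ is a retract, under its source, of a pushout of
$g$. So the maps in question are closed under retracts and pushouts. Suppose
each step $X_\alpha\to X_{\alpha+1}$ of a sequence is a retract of such a
composite $X_\alpha\to Z_\alpha$. Put $Y_0=X_0$ and
$Y_{\alpha+1}=Y_\alpha\sqcup_{X_\alpha}Z_\alpha$, with colimits at limit
ordinals. Then the sequence $X$ is a retract of the sequence $Y$.

(2) The operation $-\pp g$ preserves pushouts and retracts. Let
$g\colon C\to D$, and let $f$ be the composite of a sequence
$(X_\alpha)_{\alpha\le\lambda}$ with steps $f_\alpha$. Then $f\pp g$ is the
composite of the sequence
$X_\alpha\otimes D\sqcup_{X_\alpha\otimes C}X_\lambda\otimes C$, whose steps
are pushouts of the maps $f_\alpha\pp g$.
\end{proof}

\begin{defi}
A \emph{pair} in $\caE$ consists of saturated classes $\caJ\subset\caK$ with
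$$(0\to\eins)\in\caK,\qquad \caK\pp\caK\subset\caK,\qquad
\caK\pp\caJ\subset\caJ .$$
An object $X$ is \emph{flat} if $0\to X$ lies in $\caK$.
\end{defi}

By Lemma \ref{lem-sat}(2) the two inclusions can be checked on generators.
If $(\caK,\caJ)$ is a pair, so is $(\caK,\caK)$.

\begin{ex}\label{ex-cof}
In $\caC$, take $\caK=\langle I,\,0\to\eins\rangle$, and let $\caJ$ be
either the cofibrations or the trivial cofibrations. Cofibrant objects are
flat.
\end{ex}

\begin{ex}\label{ex-monoid}
In $\caC$, take $\caK=\langle X\otimes i,\,0\to X\rangle$ and
$\caJ=\langle X\otimes j\rangle$, where $X\in\caC$, $i\in I$ and $j\in J$
vary. Every object is flat. The monoid axiom \cite{ss} says that transfinite
composites of pushouts of the maps $X\otimes j$ are weak equivalences. If it
holds, $\caJ$ consists of weak equivalences by Lemma \ref{lem-sat}(1).
\end{ex}

Put $\caJ[G]=\langle f[G]\mid f\in\caJ\rangle$ and
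$\caJ^\Sigma=\langle f\otimes T^n\mid f\in\caJ,\ n\ge0\rangle$, and likewise
for $\caK$. A map lies in $\caJ^\Sigma$ if and only if its $n$-th component
lies in $\caJ[\Sigma_n]$ for all $n$. Since
$(k\otimes T^m)\pp(f\otimes T^n)=(k\pp f)\otimes T^{m+n}$, the classes
$(\caK^\Sigma,\caJ^\Sigma)$ form a pair in $\caE^\Sigma$, and $T$ is flat.
We call an operad \emph{$\Sigma$-flat} if its underlying sequence is flat.
It is then also $\Sigma$-flat as an operad in $\caE^\Sigma$. In Example
\ref{ex-cof}, $\caJ^\Sigma$ is the class of cofibrations, or of trivial
cofibrations, of $\caC^\Sigma$.

\begin{lem}\label{lem-flat}
Let $(\caK,\caJ)$ be a pair.
\begin{enumerate}
\item Tensor products of flat objects are flat. If $e\colon X\to Y$ lies in
$\caJ$ and $X$ is flat, then $Y$ is flat and $e^n\in\caJ$ for all $n\ge0$.
\item If $\caP$ is $\Sigma$-flat, $f\in\caJ$ and $r\ge1$, then
$\caP(m+r)\otimes_{\Sigma_r}f^{\Box r}$ lies in $\caJ[\Sigma_m]$.
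\end{enumerate}
\end{lem}

\begin{proof}
(1) Tensoring with $Z$ is the pushout product with $0\to Z$, and $e^n$ is a
composite of maps $X^p\otimes e\otimes Y^q$.

(2) The map $u=f^{\Box r}$ lies in $\caJ$. The maps $x$ of
$\caE[\Sigma_{m+r}]$ with $x\pp_{\Sigma_r}u\in\caJ[\Sigma_m]$ form a
saturated class. For $x=k[\Sigma_{m+r}]$ with $k\in\caK$, the map
$x\pp_{\Sigma_r}u$ is a coproduct of copies of $(k\pp u)[\Sigma_m]$, because
$\Sigma_m\times\Sigma_r$ acts freely on $\Sigma_{m+r}$. So the class
contains $\caK[\Sigma_{m+r}]$, and in particular $0\to\caP(m+r)$.
\end{proof}

In all Propositions below, $\caE$ and the pair $(\caK,\caJ)$ are arbitrary.

\section{Operads}

This section proves the first part of the theorem, apart from left
properness, which is deferred to Section \ref{sec-proper}.

\begin{thm}\label{thm-op}
The sets $FI$ and $FJ$ generate a $J$-semi model structure on $\Op(\caC)$
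over $\caC^{\Sigma,\bullet}$. It is left proper relative to
$\caC^{\Sigma,\bullet}$, and it is right proper if $\caC$ is.
\end{thm}

We begin with cells of arity $0$.

\begin{prop}\label{prop-constant}
Let $\caQ=\caP[f]$, where $f\colon K\to L$ is attached in arity $0$. Then
$\caP(m)\to\caQ(m)$ is the composite of a sequence $Q_0\to Q_1\to\cdots$ in
$\caE[\Sigma_m]$, in which $Q_{r-1}\to Q_r$ is a pushout of
$\caP(m+r)\otimes_{\Sigma_r}f^{\Box r}$.
\end{prop}

\begin{proof}
By $(*)$, the free algebra $\caQ=F_\caQ(T)$ is the coequalizer in
$\caP$-algebras of the two maps
$$F_\caP(T\sqcup L\sqcup K)\rightrightarrows F_\caP(T\sqcup L)$$
that are the identity on $T\sqcup L$ and are given on $K$ by $f$ and by
$a\colon K\to\caP(0)$. This coequalizer is reflexive, so it is formed in
$\caE^\Sigma$. In arity $m$ the two terms are
$$\coprod_{r,s}\caP(m+r+s)\otimes_{\Sigma_r\times\Sigma_s}(L^r\otimes K^s)
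\quad\text{and}\quad\coprod_r\caP(m+r)\otimes_{\Sigma_r}L^r .$$
Hence a map $\caQ(m)\to Z$ in $\caE[\Sigma_m]$ is a family of maps
$h_r\colon\caP(m+r)\otimes_{\Sigma_r}L^r\to Z$, $r\ge0$, such that for
$r\ge1$
\begin{equation}\tag{$R_r$}
h_r(p;l_1,\dots,l_{r-1},f(k))=h_{r-1}(p\circ_{m+r}a(k);l_1,\dots,l_{r-1}).
\end{equation}
Here the variables only name tensor factors. These are the relations for
$s=1$, and those for larger $s$ follow by iteration.

Let $Q_r$ be the finite colimit that represents families $h_0,\dots,h_r$
satisfying $(R_1),\dots,(R_r)$. Then $Q_0=\caP(m)$ and
$\colim_r Q_r=\caQ(m)$. Suppose that $h_0,\dots,h_{r-1}$ satisfy their
relations. The domain of $f^{\Box r}$ is glued from the $r$ faces
$L^{t-1}\otimes K\otimes L^{r-t}$ along their pairwise intersections, in
which two factors equal $K$. The right side of $(R_r)$ is a
$\Sigma_{r-1}$-invariant map on the tensor product of $\caP(m+r)$ with the
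last face. Its translates under $\Sigma_r$ give maps on all faces. Two of
them agree on their intersection, since by $(R_{r-1})$ both are obtained by
inserting the two constants into $p$ and applying $h_{r-2}$. So they glue to
a map on the domain of $\caP(m+r)\otimes_{\Sigma_r}f^{\Box r}$, naturally in
$Z$. The relation $(R_r)$ says exactly that $h_r$ extends this map, which is
the universal property of the asserted pushout.
\end{proof}

\begin{prop}\label{prop-cell}
Let $\caP$ be $\Sigma$-flat and let $A$ be a retract of a $\caK$-cell
$\caP$-algebra. Then $A$ is flat, and every relative $\caJ$-cell complex
$A\to B$ lies in $\caJ$.
\end{prop}

\begin{proof}
If $A$ is a retract of $A'$, then $A\to B$ is a retract of its pushout along
$A\to A'$. So we may assume that $A$ is a cell algebra. Let $(A_\alpha)$ be
the sequence of attachments leading from $A_0=\caP(0)$ to $A$ and on to $B$.

We construct operads $\caP_\alpha$ whose algebras are the $\caP$-algebras
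under $A_\alpha$. Their initial algebras are then
$\caP_\alpha(0)=A_\alpha$. Put $\caP_0=\caP$ and take colimits at limit
ordinals. If $A_{\alpha+1}$ is obtained by attaching $f$, use the same
attaching map to form $\caP_{\alpha+1}=\caP_\alpha[f]$ in arity $0$. By
$(*)$ this operad has the required algebras.

By Proposition \ref{prop-constant} and Lemma \ref{lem-flat}(2), if
$\caP_\alpha$ is $\Sigma$-flat then $\caP_\alpha\to\caP_{\alpha+1}$ lies in
$\caK^\Sigma$, and it lies in $\caJ^\Sigma$ if $f\in\caJ$. By induction all
$\caP_\alpha$ are $\Sigma$-flat, and all steps after $A$ lie in
$\caJ^\Sigma$. Now evaluate in arity $0$.
\end{proof}

Next let $\caQ=\caP[f]$, where $f\colon K\to L$ is attached in any arity
$n$. A \emph{partial operation} on a $\caP$-algebra $X$ consists of maps
$$d\colon D\to X^n,\qquad \mu\colon L\otimes D\to X\qquad\text{with}\qquad
\mu\circ(f\otimes D)=a_X\circ(K\otimes d).$$
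A map of $\caP$-algebras $\varphi\colon X\to Y$ into a $\caQ$-algebra
\emph{respects} it if $\varphi\mu=\mu_Y\circ(L\otimes\varphi^n d)$. The
following Proposition takes the place of the trees.

\begin{prop}\label{prop-operation}
Let $(d,\mu)$ be a partial operation on a $\caP$-algebra $X_0$. There is a
sequence of $\caP$-algebra maps $e_k\colon X_k\to X_{k+1}$, $k\ge0$, with
the following properties.
\begin{enumerate}
\item $e_0$ attaches the cell $f\pp d$, and $e_{k+1}$ attaches the cell
$f\pp e_k^n$.
\item The colimit $X_\infty$ is a $\caQ$-algebra. Restriction identifies the
$\caQ$-algebra maps $X_\infty\to Y$ with the $\caP$-algebra maps $X_0\to Y$
that respect $(d,\mu)$.
\end{enumerate}
\end{prop}

\begin{proof}
Given a partial operation $(d,\mu)$ on $X$, the maps $a_X$ and $\mu$ glue to
a map into $X$ from the domain
$K\otimes X^n\sqcup_{K\otimes D}L\otimes D$ of $f\pp d$. Attach the cell
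$f\pp d$ along it. This gives $e\colon X\to X'$ and
$\mu'\colon L\otimes X^n\to X'$ with
$$\mu'\circ(f\otimes X^n)=e\,a_X=a_{X'}\circ(K\otimes e^n),\qquad
\mu'\circ(L\otimes d)=e\mu .$$
By the first equation $(e^n,\mu')$ is a partial operation on $X'$.

Let $Y$ be a $\caQ$-algebra. A $\caP$-algebra map $X'\to Y$ consists of a
$\caP$-algebra map $\varphi\colon X\to Y$ and a map
$\nu\colon L\otimes X^n\to Y$ with
$$\nu\circ(f\otimes X^n)=\varphi\,a_X,\qquad
\nu\circ(L\otimes d)=\varphi\mu .$$
It respects $(e^n,\mu')$ if and only if
$\nu=\mu_Y\circ(L\otimes\varphi^n)$. For this $\nu$ the first condition
holds automatically, and the second says that $\varphi$ respects $(d,\mu)$.
So restriction along $e$ is a bijection on the maps that respect the
partial operations.

Iterating, we obtain the sequence in (1) and compatible maps
$L\otimes X_k^n\to X_{k+1}$. Since $X_\infty^n=\colim_k X_k^n$, they define
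a map $L\otimes X_\infty^n\to X_\infty$ that extends $a_{X_\infty}$. By
$(*)$ this makes $X_\infty$ a $\caQ$-algebra. A $\caP$-algebra map out of it
is a $\caQ$-algebra map if and only if its restriction to each $X_k$
respects the partial operation there. This proves (2).
\end{proof}

\begin{prop}\label{prop-op}
Every relative $\caJ$-cell complex of operads with $\Sigma$-flat source lies
in $\caJ^\Sigma$.
\end{prop}

\begin{proof}
By transfinite induction it is enough to treat $\caP\to\caQ=\caP[f]$, where
$\caP$ is $\Sigma$-flat and $f\in\caJ$ is attached in arity $n$. Apply
Proposition \ref{prop-operation} in $\caE^\Sigma$ to $X_0=F_\caP(T)=\caP$,
with $D=0$. Every map respects this partial operation, so
$X_\infty=F_\caQ(T)=\caQ$, and $\caP\to\caQ$ is the composite of the $e_k$.

The algebra $X_0$ is a $\caK^\Sigma$-cell algebra, with the single cell
$0\to T$. The cell attached by $e_0$ is $f\otimes X_0^n$, which lies in
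$\caJ^\Sigma$. Suppose the cells attached by $e_0,\dots,e_k$ lie in
$\caJ^\Sigma$. Then $X_k$ is a $\caK^\Sigma$-cell algebra. By Proposition
\ref{prop-cell}, applied in $\caE^\Sigma$, it is flat and
$e_k\in\caJ^\Sigma$. By Lemma \ref{lem-flat}(1) the next cell $f\pp e_k^n$
lies in $\caJ^\Sigma$. Hence all $e_k$ lie in $\caJ^\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-op}, except left properness]
Use the pairs of Example \ref{ex-cof}. Let $\caP$ be cofibrant in
$\caC^{\Sigma,\bullet}$, as the initial operad is. Then $0\to T\to\caP$ lies
in $\caK^\Sigma$, so $\caP$ is $\Sigma$-flat. By Proposition \ref{prop-op},
relative $I$-cell complexes starting at $\caP$ are cofibrations in
$\caC^\Sigma$, and relative $J$-cell complexes starting at $\caP$ are
trivial cofibrations there. The first statement gives axiom (5). The second
says that $\caP$ is good, and Lemma \ref{lem-transfer} gives the rest.
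\end{proof}

\begin{rem}
Let $\caP=T$, and attach $0\to L$ in arity $2$. The sequence in the proof of
Proposition \ref{prop-op} is then $X_0=T$, $X_{k+1}=T\sqcup L\otimes X_k^2$.
It builds the free operad by the depth of nesting of the new operation,
whereas the filtration of \cite{sp} counts its occurrences.
\end{rem}

\section{Algebras}

We turn to the other two parts of the theorem. Left properness is again left
to Section \ref{sec-proper}.

\begin{thm}\label{thm-cof}
Let $\caO$ be a cofibrant operad in $\caC$. The sets $F_\caO I$ and
$F_\caO J$ generate a $J$-semi model structure on $\Alg(\caO)$ over $\caC$.
It is left proper relative to $\caC$, and it is right proper if $\caC$ is.
If $\caC$ satisfies the monoid axiom, it is a cofibrantly generated model
structure.
\end{thm}

\begin{thm}\label{thm-sigma}
Let $\caO$ be an operad whose underlying sequence is cofibrant in
$\caC^\Sigma$. The sets $F_\caO I$ and $F_\caO J$ generate a $J$-semi model
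structure on $\Alg(\caO)$. It is right proper if $\caC$ is, and its
cofibrations with cofibrant source are cofibrations in $\caC$.
\end{thm}

For Theorem \ref{thm-cof} we need a version of Proposition \ref{prop-cell}
that assumes more of the operad and less of the algebra.

\begin{prop}\label{prop-alg}
Let $\caO$ be a retract of a $\caK$-cell operad and let $A$ be an
$\caO$-algebra that is flat in $\caE$. Then every relative $\caJ$-cell
complex $A\to B$ lies in $\caJ$.
\end{prop}

\begin{proof}
By transfinite induction it is enough to attach one cell $g\in\caJ$. If
$\caO$ is a retract of $\caO'$, then $A$ is an $\caO'$-algebra, and the
universal properties exhibit $A\to B$ as a retract of the corresponding
attachment in $\Alg(\caO')$. So let $\caO=\caO_\lambda$ for a sequence of
attachments $(\caO_\beta)_{\beta\le\lambda}$ with $\caO_0=T$. We use
induction on $\lambda$, for all $A$ and $g$ at once.

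Let $B_\beta$ be the result of attaching $g$ to $A$ in $\Alg(\caO_\beta)$.
The map $A\to B_0$ is a pushout of $g$ in $\caE$. For a limit ordinal
$\gamma$, the object $\colim_{\beta<\gamma}B_\beta$ carries compatible
structures over all $\caO_\beta$ with $\beta<\gamma$, and it has the
universal property of $B_\gamma$. So it suffices to show that
$B_\beta\to B_{\beta+1}$ lies in $\caJ$ for $\beta<\lambda$.

Let $\caO_{\beta+1}=\caO_\beta[f]$, with $f\in\caK$ attached in arity $n$.
By the induction hypothesis $u\colon A\to B_\beta$ lies in $\caJ$. Since $A$
is an $\caO_{\beta+1}$-algebra, $(u^n,u\mu_A)$ is a partial operation on
$X_0=B_\beta$. A map $\varphi$ respects it if and only if $\varphi u$ is a
map of $\caO_{\beta+1}$-algebras. Therefore the algebra $X_\infty$ of
Proposition \ref{prop-operation} is $B_{\beta+1}$.

By Lemma \ref{lem-flat}(1), $X_0$ is flat and the first cell $f\pp u^n$ lies
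in $\caJ$. If $X_k$ is flat and the cell attached to it lies in $\caJ$, then
$e_k\in\caJ$ by the induction hypothesis for $\caO_\beta$. It follows that
$X_{k+1}$ is flat and that the next cell $f\pp e_k^n$ lies in $\caJ$. Hence
all $e_k$ lie in $\caJ$, and so does their composite
$B_\beta\to B_{\beta+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cof}, except left properness]
The operad $\caO$ is a retract of an $I$-cell operad, and the initial algebra
$\caO(0)$ is cofibrant in $\caC$ by axiom (5) for $\Op(\caC)$. Apply
Proposition \ref{prop-alg} to the pairs of Example \ref{ex-cof}. For the
cofibrations it gives axiom (5). For the trivial cofibrations it shows that
algebras which are cofibrant in $\caC$ are good. Under the monoid axiom,
Example \ref{ex-monoid} shows in the same way that all algebras are good.
Now apply Lemma \ref{lem-transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sigma}]
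The operad $\caO$ is $\Sigma$-flat for the pairs of Example \ref{ex-cof},
and a cofibrant algebra $A$ is a retract of an $I$-cell algebra. By
Proposition \ref{prop-cell}, $A$ is good and the relative $I$-cell complexes
starting at $A$ are cofibrations in $\caC$. Lemma \ref{lem-transfer} gives
the rest.
\end{proof}

\section{Properness}\label{sec-proper}

We now apply Propositions \ref{prop-op} and \ref{prop-alg} in the category
$\caC^\to$ of arrows $w\colon X\to X'$, with the objectwise tensor product.
Write $c(X)$ for the identity arrow of $X$, and put
$$\caW=\langle c(I),\ \text{objectwise trivial cofibrations}\rangle,\qquad
\caK=\langle\caW,\ 0\to c(\eins)\rangle .$$
The pushout product axiom, applied to the generators, shows that
$(\caK,\caW)$ is a pair. Call a map $w\colon X\to X'$ under $Z$ an
\emph{equivalence under $Z$} if it is a weak equivalence and $Z\to X$ and
$Z\to X'$ are cofibrations.

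\begin{lem}\label{lem-arrow}
\begin{enumerate}
\item If $w$ is an equivalence under $Z$ in $\caC[G]$, then $c(Z)\to w$ lies
in $\caW[G]$.
\item If $w$ is an equivalence under $Z$ in $\caC$ and $w\to w'$ lies in
$\caW$, then $w'$ is an equivalence under $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The functor $c$ takes cofibrations of $\caC[G]$ into $\caW[G]$. This
class also contains every objectwise trivial cofibration
$(V\to V')\to(Y\to Y')$ of $\caC[G]^\to$. To see this, factor the map
through $(V\to Y')$, and write $V'\to Y'$ and $V\to Y$ as retracts of cell
complexes on maps $K\to L$ in $\{j[G]\mid j\in J\}$. Then the first factor
is a retract of a cell complex on maps $(0\to K)\to(0\to L)$, and the second
of one on maps $(K\to L)\to(L\to L)$. Both kinds of maps are free on
objectwise trivial cofibrations of $\caC^\to$.

The category $\caC[G]^\to$ has a model structure with objectwise
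cofibrations and weak equivalences \cite[Theorem 5.1.3]{hov-book}. In it,
factor the weak equivalence $c(X)\to w$ as a trivial cofibration $c(X)\to v$
followed by a trivial fibration $v\to w$. Since $c(Z)\to w$ is a
cofibration, it is a retract of $c(Z)\to c(X)\to v$, which lies in
$\caW[G]$.

(2) By Lemma \ref{lem-sat}(1) we may assume that $w\to w'$ is a transfinite
composite of pushouts of generators. All steps are objectwise cofibrations,
so all objects that occur are cofibrant in the model category of objects
under $Z$. A pushout of $c(i)$ replaces an arrow by its pushout along a
cofibration, and this preserves weak equivalences between cofibrant objects
\cite[Proposition 13.1.2]{hir}. A pushout of an objectwise trivial
cofibration preserves them by two out of three. At limit ordinals we use
that an objectwise weak equivalence between transfinite sequences of
cofibrations of cofibrant objects induces a weak equivalence of colimits
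\cite[Corollary 5.1.6 and Lemma 1.1.12]{hov-book}.
\end{proof}

\begin{proof}[Proof of left properness in Theorems \ref{thm-op} and
\ref{thm-cof}]
Let $w$ be a weak equivalence between $U$-cofibrant operads or algebras, and
let $w'$ be its pushout along a cofibration. By passing to retracts we may
assume that this cofibration is a relative $I$-cell complex. Operads in
$\caC^\to$ are maps of operads in $\caC$, algebras over $c(\caO)$ are maps
of $\caO$-algebras, and colimits of both are formed objectwise. Hence
$w\to w'$ is a relative $c(I)$-cell complex of operads, or of
$c(\caO)$-algebras, in $\caC^\to$.

In the case of operads, $w(n)$ is an equivalence under $0$ for $n\ne1$ and
under $\eins$ for $n=1$. So $w$ is $\Sigma$-flat by Lemma
\ref{lem-arrow}(1), and $w\to w'$ lies in $\caW^\Sigma$ by Proposition
\ref{prop-op}. After forgetting the group actions, Lemma \ref{lem-arrow}(2)
shows that each $w'(n)$ is a weak equivalence.

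In the case of algebras, $c(\caO)$ is a retract of a $c(I)$-cell operad, and
$w$ is flat by Lemma \ref{lem-arrow}(1). So $w\to w'$ lies in $\caW$ by
Proposition \ref{prop-alg}, and $w'$ is a weak equivalence by Lemma
\ref{lem-arrow}(2).
\end{proof}

\section{Modules}

Let $A$ be an algebra over an operad $\caO$ in $\caC$, and let $F_A$ be the
free $A$-module functor. The model structure on modules needs no further
filtration.

\begin{thm}\label{thm-mod}
Assume one of the following.
\begin{enumerate}
\item $\caO$ is cofibrant in $\caC^\Sigma$ and $A$ is cofibrant in
$\Alg(\caO)$.
\item $\caO$ is cofibrant in $\Op(\caC)$ and $A$ is cofibrant in $\caC$.
\end{enumerate}
Then $F_AI$ and $F_AJ$ generate a model structure on the category of
$A$-modules, and this model category is a right module over $\caC$.
\end{thm}

\begin{proof}
By \cite[Theorem 1.10 and its proof]{bm2}, $A$-modules are the modules over
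a monoid $R$, the enveloping algebra, whose underlying object is the
coequalizer of
$$\coprod_r\caO(1+r)\otimes_{\Sigma_r}F_\caO(A)^r\rightrightarrows
\coprod_r\caO(1+r)\otimes_{\Sigma_r}A^r .$$
This diagram is the arity $1$ part of the reflexive pair
$F_\caO(F_\caO(A)\sqcup T)\rightrightarrows F_\caO(A\sqcup T)$. The
coequalizer of that pair is the $\caO$-algebra in $\caC^\Sigma$ obtained
from $A$ by attaching the cell $0\to T$.

Let $\caK$ be as in Example \ref{ex-cof}, and use the pair
$(\caK^\Sigma,\caK^\Sigma)$. The algebra just described is flat, by
Proposition \ref{prop-cell} in case (1) and by Proposition \ref{prop-alg} in
case (2). Hence $R$ is flat, so $R\otimes-$ preserves cofibrations and
trivial cofibrations. Colimits of $R$-modules are formed in $\caC$, so every
module is good. Lemma \ref{lem-transfer}, applied to the operad consisting
of $R$ in arity $1$, gives the model structure.

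The action of $\caC$ is $(M,X)\mapsto M\otimes X$. It is a Quillen bifunctor
by Lemma \ref{lem-sat}(2), because $(R\otimes f)\pp g=R\otimes(f\pp g)$.
Cofibrant modules are cofibrant in $\caC$, so the unit axiom is inherited
from $\caC$.
\end{proof}

\end{document}
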